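\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{que}[theorem]{Question}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\sC}{\mathsf C}
\newcommand{\sF}{\mathsf F}
\newcommand{\oH}{\overline H}
\newcommand{\rev}{\mathrm{rev}}
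\newcommand{\id}{\mathrm{id}}
\newcommand{\md}{\text{-}\mathrm{mod}}
\newcommand{\YD}{{}^R_R\mathcal{YD}(\cS)}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uEnd}{\underline{\mathrm{End}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\BrPic}{BrPic}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title[Root systems for module-finite Hopf algebras]{Root systems for module-finite Hopf algebras with factorizable identity fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an affine Hopf algebra over an algebraically closed field of characteristic zero. Suppose that $H$ is a finite module over a central Hopf subalgebra $C$ and that $\oH=H/C^+H$ is factorizable. We prove that if $H$ is prime, then $\oH\md$ is the category of Yetter-Drinfeld modules over a finite-dimensional Nichols algebra of diagonal type in a pointed braided fusion category. The dimension of this Nichols algebra is the PI degree of $H$. If $H$ also has finite global dimension, then the Nichols algebra is of finite Cartan type. No pointedness, grading or triangular decomposition is assumed. The proof rests on a result about tensor categories: a nondegenerate braided finite tensor category has a triangular decomposition with semisimple middle term if and only if the identity component of its Brauer-Picard group contains a semisimple bimodule category.
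\end{abstract}

\maketitle

\section*{Introduction}

The basic examples of Hopf algebras that are finite over a central Hopf subalgebra are built from root systems. The De Concini-Kac algebra $\mathcal U_\epsilon(\mathfrak g)$ \cite{DK} is built from the root system of a semisimple Lie algebra. The large quantum groups $U_{\mathfrak q}$ of Andruskiewitsch-Angiono-Yakimov \cite{AAY} are built from the generalized root systems of Nichols algebras of diagonal type, which were classified by Heckenberger \cite{He2}.

Much of the theory of these algebras can be developed for an arbitrary affine Hopf algebra $H$ that is a finite module over a central Hopf subalgebra $C$. The role of the small quantum group is then played by the \emph{identity fiber} $\oH=H/C^+H$. Huang-Qi-Wu-Zhang \cite{HQWZ} asked how far $\oH$ controls the homological properties of $H$. They showed that it determines the homological integral, and deduced that $H$ is Calabi-Yau exactly when $\oH$ is unimodular, the square of the antipode is inner, and $H$ has finite global dimension. They also showed that $U_{\mathfrak q}$ has finite global dimension exactly when $\mathfrak q$ is of Cartan type. In that case $U_{\mathfrak q}$ is a domain, and for a suitable $C$ its identity fiber is a Drinfeld double, hence factorizable.

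For general $H$, this leaves open what finite global dimension, or primeness, says about $\oH$. Without some such condition, $\oH$ can be any finite-dimensional Hopf algebra.

\begin{que}\label{que}
Which finite-dimensional Hopf algebras occur as $\oH$ when $H$ is prime, or has finite global dimension? Must they come from root systems?
\end{que}

We show that for prime $H$ the factorizable ones do. To state the result, let $\cS$ be a braided tensor category. A Hopf algebra $R$ in $\cS$ is \emph{connected graded} if it has a Hopf algebra grading $R=\bigoplus_{n\ge0}R_n$ with $R_0=\one$. Its Yetter-Drinfeld modules in $\cS$ form a braided category $\YD$. One may think of them as representations of an algebra with triangular decomposition, having outer terms $R$ and $R^*$ and middle term $\cS$. For a finite abelian group $\Gamma$ with a nondegenerate quadratic form $q$, let $\cC(\Gamma,q)$ be the corresponding pointed braided fusion category. The base field $\kk$ is always algebraically closed of characteristic zero.

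\begin{theorem}\label{thm-hopf}
Let $H$ be an affine Hopf algebra that is a finite module over a central Hopf subalgebra $C$. Assume that $\oH$ is factorizable.
\begin{itemize}
\item[(a)] Suppose that $H$ is semiprime; this holds if $H$ has finite global dimension. Then there are a nondegenerate braided fusion category $\cS$, a connected graded Hopf algebra $R$ in $\cS$, and a braided equivalence
\[
\oH\md\simeq\YD .
\]
For $\mathfrak m$ in a dense open subset of the identity component of $\operatorname{maxSpec}C$, the algebra $H/\mathfrak mH$ is semisimple. Its simple modules are indexed by $V\in\Irr\cS$ and have dimensions $\FP(R)\FP(V)$.
\item[(b)] If $H$ is prime, then $\cS=\cC(\Gamma,q)$ for some $(\Gamma,q)$, and $R$ is a finite-dimensional Nichols algebra of diagonal type. The PI degree of $H$ is $\dim R$, and $\dim\oH=|\Gamma|(\dim R)^2$.
\item[(c)] If $H$ is prime and has finite global dimension, then $R$ is of finite Cartan type.
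\end{itemize}
\end{theorem}

Thus primeness places the root system of $\oH$ in Heckenberger's list, and finite global dimension makes it the root system of a semisimple Lie algebra. In particular, (c) applies to every prime Calabi-Yau Hopf algebra $H$ as above.

The fibers $H/\mathfrak mH$ define invertible bimodule categories over $\oH\md$. Theorem \ref{thm-hopf} will be deduced from our second result, in which $\BrPic(\cB)^\circ$ denotes the identity component of the group of invertible $\cB$-bimodule categories. Gradings are defined in \S\ref{subsec-gr}.

\begin{theorem}\label{thm-cat}
For a nondegenerate braided finite tensor category $\cB$, the following are equivalent:
\begin{itemize}
\item[(i)] some $\cM\in\BrPic(\cB)^\circ$ is semisimple;
\item[(ii)] $\cB$ has a grading whose graded Cartan matrix has nonzero determinant;
\item[(iii)] $\cB\simeq\YD$ for a nondegenerate braided fusion category $\cS$ and a connected graded Hopf algebra $R$ in $\cS$.
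\end{itemize}
\end{theorem}

The equivalence of (i) and (ii) follows from a determinantal test for semisimplicity, Theorem \ref{thm-det}. The main step is our third result, which obtains a triangular decomposition from an arbitrary grading.

\begin{theorem}\label{thm-levi}
Every grading of a nondegenerate braided finite tensor category $\cB$ gives rise to a nondegenerate braided finite tensor category $\cS$, a connected graded Hopf algebra $R$ in $\cS$, and a braided equivalence $\cB\simeq\YD$. If the graded Cartan matrix has nonzero determinant, then $\cS$ is semisimple.
\end{theorem}

To prove it, we define the highest weight of a graded object as the degree of its graded Frobenius-Perron dimension. The costandard object of the unit is then a commutative algebra. We show that its modules behave like those of a Borel subalgebra.

\begin{remark}
The characterizations of quantum groups by Andruskiewitsch-Schneider \cite{AS1,AS2} start from a pointed Hopf algebra. The categories $\YD$ were studied as a source of modular categories in \cite{Sh1,LW}. Creutzig-Lentner-Rupert \cite{CLR} developed the method of recognizing such a category from a suitable commutative algebra in it, and Step 4 in \S\ref{subsec-levi} follows their approach. Here the algebra has to be constructed. Highest weight theory for graded algebras with a given triangular decomposition is developed in \cite{BT}; we go in the opposite direction. We rely in an essential way on the theorem of Coulembier-Stroi\'nski-Tubbenhauer \cite{CST} on simple algebras and on Angiono's theorem \cite{An} on generation in degree one.
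\end{remark}

\begin{remark}
We do not settle Question \ref{que} when $\oH$ is not factorizable, so quantized Borel subalgebras and quantized coordinate rings are not covered. Theorem \ref{thm-hopf} describes $\oH$ through its braided category of modules. It does not classify the algebras $H$ themselves.
\end{remark}

The paper is arranged as follows. Background is collected in \S\ref{sec-prelim}. The test for semisimplicity is proved in \S\ref{sec-cartan}, and highest weights are studied in \S\ref{sec-hw}. Theorems \ref{thm-levi} and \ref{thm-cat} are proved in \S\ref{sec-tri}, and Theorem \ref{thm-hopf} in \S\ref{sec-hopf}.

\section{Preliminaries}\label{sec-prelim}

This section fixes notation and states the results on tensor categories that we use. The general reference is \cite{EGNO}.

\subsection{Notation and conventions}
Let $\cC$ be a finite tensor category. Duals are written so that
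\[
\Hom(X\otimes Y,Z)\cong\Hom(X,Z\otimes Y^*)\cong\Hom(Y,{}^*X\otimes Z).
\]
The projective cover and injective hull of a simple object $S$ are $P(S)$ and $I(S)$. Projective objects are injective, and they are stable under duals and under tensoring with arbitrary objects. We will use the following facts.
\begin{itemize}
\item[(F1)] $\Ext^1(\one,\one)=0$ \cite[Theorem 4.4.1]{EGNO}.
\item[(F2)] Surjective tensor functors preserve projective objects \cite[Theorem 6.1.16]{EGNO}.
\item[(F3)] If $X^{**}\cong X$ naturally in $X$, as happens when $\cC$ is braided, and the Cartan matrix of $\cC$ has nonzero determinant, then $\cC$ is semisimple \cite[Theorem 6.6.1]{EGNO}.
\end{itemize}

A braided finite tensor category $\cB$ is \emph{nondegenerate} if the canonical pairing on its coend $\int^XX^*\otimes X$ is nondegenerate. Equivalently, $\cZ(\cB)=\cB\boxtimes\cB^\rev$, where $\cB^\rev$ has the reverse braiding \cite{Sh1}. The module category of a factorizable Hopf algebra is an example. A nondegenerate $\cB$ is unimodular \cite[Proposition 8.10.10]{EGNO}. By \cite[\S4]{FSS} its Nakayama functor is therefore isomorphic to the identity, so $\cB$ is the module category of a symmetric algebra.

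\subsection{Simple algebras and local modules}

\begin{theorem}[\cite{CST}]\label{thm-cst}
An algebra in a finite tensor category with no nonzero nilpotent ideal is a finite product of simple algebras. The modules over a simple algebra form an indecomposable exact module category.
\end{theorem}

Let $\cM$ be an indecomposable exact module category over $\cC$. Module functors defined on $\cM$ are exact. The internal Hom $\uHom$ is exact in each variable and is nonzero on pairs of nonzero objects \cite[\S\S7.6, 7.9, 7.10]{EGNO}. Up to a scalar, there is a unique positive additive function $\phi$ on $\cM$ with $\phi(M\otimes Y)=\phi(M)\FP(Y)$. If $\cM$ is semisimple, we call this function $\FP$ and normalize it by
\[
\sum_{M\in\Irr\cM}\FP(M)^2=\FP(\cC).
\]

\begin{theorem}[\cite{SY}]\label{thm-sy}
Let $A$ be a commutative algebra in a nondegenerate $\cB$, with $\Hom(\one,A)=\kk$, whose module category $\cB_A$ is exact. Then $\cB_A$ is a finite tensor category, and the local modules form a nondegenerate braided tensor subcategory $\cB_A^{\mathrm{loc}}$. There is a braided equivalence
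\[
\cB\boxtimes(\cB_A^{\mathrm{loc}})^\rev\simeq\cZ(\cB_A).
\]
It is given by the free module functor and the inclusion, with half-braidings induced from the braiding of $\cB$.
\end{theorem}

\subsection{Autoequivalences and gradings}\label{subsec-gr}
A projective generator $P$ of $\cC$ identifies $\cC$ with $\Lambda\md$, where $\Lambda=\End(P)^{op}$. The tensor product becomes
\[
X\otimes Y=\Theta\otimes_{\Lambda\otimes_\kk\Lambda}(X\otimes_\kk Y),\qquad \Theta=\Hom(P,P\otimes P).
\]
The associativity and unit constraints, and the braiding if there is one, become isomorphisms of bimodules built from $\Lambda$, $\Theta$ and the module $\one$.

\begin{definition}
A \emph{grading} of $\cC$ consists of $\mathbb Z$-gradings of $\Lambda$, $\Theta$ and $\one$, for some $P$, such that all multiplications, actions and constraints have degree zero. If $\cC$ is braided, the braiding must also have degree zero.
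\end{definition}

The graded $\Lambda$-modules then form a tensor category $\cC^{\gr}$, with shifts $X\langle n\rangle=X\otimes\one\langle n\rangle$. It is rigid because $X^*=\Hom(P\otimes X,\one)$ and ${}^*X=\Hom(X\otimes P,\one)$ are graded when $X$ is. We recall two standard facts on graded algebras. Forgetting the grading preserves simple objects, projective covers and injective hulls. Every simple object of $\cC$ has a graded lift, unique up to shift.

Now let $\cB$ be braided, and take $\Lambda$ basic, with primitive orthogonal idempotents $e_1,\dots,e_r$ of sum $1$. Let $\bG$ be the group of triples of linear automorphisms of $\Lambda$, $\Theta$ and $\one$ that fix each $e_i$ and preserve all the structure. This is a linear algebraic group, and it acts on $\cB$ by twisting modules; compare \cite{DEN}. A homomorphism $\mathbb G_m\to\bG$, $s\mapsto\gamma_s$, is the same as a grading. For $\gamma\in\bG$, the \emph{twisted Cartan matrix} is
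\[
\sC(\gamma)=\bigl(\tr(\gamma\,|\,e_i\Lambda e_j)\bigr)_{1\le i,j\le r}.
\]
The \emph{graded Cartan matrix} of a grading is $\sC(\gamma_t)$, regarded as a matrix over $\mathbb Z[t^{\pm1}]$. Its determinant is nonzero if and only if the classes of projectives span $K_0(\cB^{\gr})\otimes_{\mathbb Z[t^{\pm1}]}\mathbb Q(t)$.

A braided autoequivalence that fixes the isomorphism classes of simple objects comes from $\bG$: choose isomorphisms between the indecomposable projectives and their images. Hence the image $\Aut^{br}(\cB)^\circ$ of $\bG^\circ$ has finite index in $\Aut^{br}(\cB)$. A connected linear algebraic group is generated by divisible subgroups, so it has no proper subgroup of finite index. Thus $\Aut^{br}(\cB)^\circ$ is the smallest subgroup of finite index.

Finally, by \cite{ENO,DN} there is an isomorphism
\begin{equation}\label{eq-brpic}
\BrPic(\cC)\cong\Aut^{br}(\cZ(\cC)).
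\end{equation}
The autoequivalence $\Phi_\cM$ attached to an invertible exact bimodule category $\cM$ is characterized by isomorphisms of bimodule functors $Z\triangleright-\cong-\triangleleft\Phi_\cM(Z)$, compatible with tensor products. It determines $\cM$. In particular $\BrPic(\cC)$ has a smallest subgroup of finite index, which we denote by $\BrPic(\cC)^\circ$.

\section{Semisimple bimodule categories and twisted Cartan matrices}\label{sec-cartan}

In this section $\cB$ is nondegenerate and $\Lambda$ is basic. We determine which members of $\BrPic(\cB)^\circ$ are semisimple.

\subsection{The algebra attached to a bimodule category}
Let $\cM\in\BrPic(\cB)^\circ$. Then $\Phi_\cM$ fixes all simple objects of $\cB\boxtimes\cB^\rev$. By (F1), the subcategory $\cB\boxtimes\one$ consists of all objects whose composition factors have the form $S\boxtimes\one$. So $\Phi_\cM$ preserves it, and likewise preserves $\one\boxtimes\cB^\rev$. It follows that $\Phi_\cM\cong g_1\boxtimes g_2$. Since $\Phi_\cM\mapsto g_i$ is a homomorphism, both $g_i$ lie in $\Aut^{br}(\cB)^\circ$. We call any lift $\gamma\in\bG^\circ$ of $g_2^{-1}g_1$ a \emph{holonomy} of $\cM$. By \eqref{eq-brpic}, every element of $\bG^\circ$ is a holonomy.

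Let $\sF:\cB\boxtimes\cB^\rev\to\cB$, $X\boxtimes Y\mapsto X\otimes Y$, be the forgetful functor of the center, with left and right adjoints $\sF^L$ and $\sF^R$. Then $K=\sF^R(\one)$ is a commutative algebra, and $\sF K=\int_XX\otimes X^*$. For $\gamma\in\bG^\circ$, define an algebra in $\cB$ by
\[
L_\gamma=\sF\bigl((\gamma\boxtimes\id)K\bigr).
\]
Its class in $K_0(\cB)$ does not depend on $\gamma$, and $\FP(L_\gamma)=\FP(\cB)$. The next lemma identifies it with the adjoint algebra of $\cM$ in the sense of \cite{Sh2}.

\begin{lemma}\label{lem-adj}
Let $\cM$ have holonomy $\gamma$.
\begin{itemize}
\item[(a)] If $\cM$ is semisimple, then $L_\gamma$ is projective. It is a product of algebras $L_M$, indexed by $M\in\Irr\cM$, with $\Hom(\one,L_M)=\kk$ and $\FP(L_M)=\FP(M)^2$.
\item[(b)] If the unit $\one\to L_\gamma$ factors through a projective object, then $\cM$ is semisimple.
\end{itemize}
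\end{lemma}

\begin{proof}
Put $L=\sF\Phi_\cM(K)$. Since $\sF(g_2\boxtimes g_2)\cong g_2\sF$, we have $L\cong g_2(L_\gamma)$ as algebras, so we may work with $L$.

Let $\Psi$ be an endofunctor of $\cM$ as a left module category. A natural transformation $\Psi\to\id$, evaluated at $X^*\triangleright M$, gives maps $\Psi(M)\to(X\otimes X^*)\triangleright M$ that are dinatural in $X$. These define a morphism of module functors $\Psi\to K\triangleright-$. This construction is a bijection, whose inverse is composition with the projection $\sF K\to\one$. We have $K\triangleright-\cong-\triangleleft L$. Also, $Y\mapsto-\triangleleft Y$ is an equivalence onto the category of module endofunctors, because $\cM$ is invertible. Therefore
\begin{equation}\label{eq-nat}
\Hom(Y,L)\cong\operatorname{Nat}(-\triangleleft Y,\id_\cM).
\end{equation}
The projection $\sF K\to\one$ is an algebra map, so the resulting maps $M\triangleleft L\to M$ make every $M$ an $L$-module.

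(a) If $\cM$ is semisimple, the right side of \eqref{eq-nat} is $\prod_{M\in\Irr\cM}\Hom(M\triangleleft Y,M)$. This is exact in $Y$, so $L$ is injective, and $L=\prod_M\uEnd(M)$ as an algebra. By the uniqueness of the dimension function, $\FP\uHom(M,N)$ is a constant multiple of $\FP(M)\FP(N)$. The constant is $1$ because $\FP(L)=\FP(\cB)$.

(b) If the unit factors through a projective $Q$, then each $M$ is a retract of $M\triangleleft Q$. This object is projective because $\cM$ is exact.
\end{proof}

\subsection{A test for semisimplicity}
The trace computation in the following proof is a twisted form of the relation between the Higman ideal and the Cartan matrix of a symmetric algebra; see \cite{LZZ}.

\begin{theorem}\label{thm-det}
Let $\cM\in\BrPic(\cB)^\circ$ have holonomy $\gamma$. Then $\cM$ is semisimple if and only if $\det\sC(\gamma)\ne0$.
\end{theorem}

\begin{proof}
Write $D=\Hom_\kk(-,\kk)$. Identify $\cB\boxtimes\cB^\rev$ with the category of $\Lambda$-bimodules by $X\boxtimes Y\mapsto X\otimes_\kk D(Y^*)$. Using ${}^*Y\cong Y^*$, we get natural isomorphisms
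\begin{align*}
\Hom(X\otimes Y,\one)&\cong\Hom_\Lambda(X,Y^*)\cong\Hom_{\Lambda^e}(X\otimes_\kk D(Y^*),D\Lambda),\\
\Hom(\one,X\otimes Y)&\cong\Hom_\Lambda(Y^*,X)\cong\Hom_{\Lambda^e}(\Lambda,X\otimes_\kk D(Y^*)).
\end{align*}
Taking $X$ and $Y$ projective shows that $K\cong D\Lambda$ and $\sF^L(\one)\cong\Lambda$. As $\Lambda$ is symmetric, $(\gamma\boxtimes\id)K$ is isomorphic to the bimodule $\Lambda_\gamma$, whose right action is twisted by $\gamma$. Hence
\[
\Hom(\one,L_\gamma)\cong\Hom_{\Lambda^e}(\Lambda,\Lambda_\gamma)=Z_\gamma:=\{z\in\Lambda\mid az=z\gamma(a)\text{ for all }a\in\Lambda\}.
\]

Let $\lambda$ be a symmetrizing form on $\Lambda$, with dual bases $(u_l)$ and $(u^l)$. The space $\soc\Lambda=(\rad\Lambda)^\perp$ has dimension $r$. It lies in $Z_\gamma$, because $\Lambda/\rad\Lambda$ is commutative and $\gamma$ acts trivially on it.

Projective bimodules are injective. So a map $\Lambda\to\Lambda_\gamma$ factors through a projective bimodule exactly when it factors through the embedding $\Lambda\to\Lambda\otimes_\kk\Lambda$, $1\mapsto\sum u_l\otimes u^l$. Such maps correspond to the elements
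\[
\tau(f)=\sum_l u_lf\gamma(u^l),\qquad f\in\Lambda.
\]
The scalar $\lambda(a\tau(f))$ is the trace of the operator $u\mapsto f\gamma(u)a$ on $\Lambda$. This operator is nilpotent if $a$ or $f$ lies in $\rad\Lambda$. For $f=e_i$ and $a=e_j$ its trace is $\sC(\gamma)_{ij}$. Consequently
\[
\tau(\Lambda)\subseteq\soc\Lambda\subseteq Z_\gamma,\qquad\dim\tau(\Lambda)=\operatorname{rank}\sC(\gamma).
\]

Suppose that $\cM$ is semisimple. Then $L_\gamma$ is projective, and so is $\sF^L(L_\gamma)$, since $\sF$ is exact. By adjunction, every map $\sF^L(\one)\to\Lambda_\gamma$ factors through $\sF^L(L_\gamma)$. Hence $Z_\gamma=\tau(\Lambda)$, and $\sC(\gamma)$ has rank $r$.

Conversely, suppose that $\sC(\gamma)$ has rank $r$. The unit of $L_\gamma$ is the image under $\sF$ of a map $\one\boxtimes\one\to\Lambda_\gamma$. So the corresponding map $\Lambda\to\Lambda_\gamma$ factors through a simple bimodule, and it belongs to $\soc\Lambda=\tau(\Lambda)$. It therefore factors through a projective bimodule $Q$, and the unit factors through the projective object $\sF Q$. Now apply Lemma \ref{lem-adj}(b).
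\end{proof}

\begin{lemma}\label{lem-const}
The multiset $\{\FP(M)\mid M\in\Irr\cM\}$ is the same for all semisimple $\cM\in\BrPic(\cB)^\circ$.
\end{lemma}

\begin{proof}
Twisting by $\gamma$, together with its tensor structure, is given by the action of $\gamma$ on $\Lambda$, $\Theta$ and $\one$. The functor $\sF$ is given by tensoring with $\Theta$. So the construction of the algebra $L_\gamma$ can be carried out over $\mathcal O(\bG^\circ)$, and it commutes with specialization. The spaces $e_iL_\gamma$ have constant dimension, so they form vector bundles.

Let $\Omega\subseteq\bG^\circ$ be the connected open set where $\det\sC\neq0$. For $\gamma\in\Omega$, the preceding proof and Lemma \ref{lem-adj}(a) show that $\Hom(\one,L_\gamma)\cong\kk^r$ as an algebra. These spaces are the kernels of a map of vector bundles of constant rank, so they form a finite \'etale algebra over $\Omega$. It splits over a connected finite \'etale cover of $\Omega$. There, each primitive idempotent cuts out subbundles of constant rank. Hence the classes of the factors $L_M$ in $K_0(\cB)$ are constant up to permutation, and so are their dimensions.
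\end{proof}

\section{Highest weights in graded tensor categories}\label{sec-hw}

In this section $\cC$ is a finite tensor category with a grading; no braiding is needed. All objects and morphisms belong to $\cC^{\gr}$ unless we say otherwise. The aim is Proposition \ref{prop-key}.

\subsection{The degree of an object}
Let $\mathbb F$ be the field of real Puiseux series in $t^{-1}$, ordered by the sign of the leading coefficient. It is real closed, so by Tarski's principle the Perron-Frobenius theorem holds over $\mathbb F$. We call an additive function \emph{positive} if it is positive on all nonzero objects.

\begin{lemma}\label{lem-pf}\leavevmode
\begin{itemize}
\item[(a)] There is a unique positive ring homomorphism $d:K_0(\cC^{\gr})\to\mathbb F$ with $d(\one\langle1\rangle)=t$. It satisfies $d(X^{**})=d(X)$.
\item[(b)] Let $E$ be a graded algebra that is simple in $\cC$, and let $\chi$ be one of the functions $Y\mapsto d(Y)$ and $Y\mapsto d(Y^*)$. Any two positive additive $\mathbb F$-valued functions $\phi$ on graded left $E$-modules with $\phi(U\otimes Y)=\phi(U)\chi(Y)$ are proportional.
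\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose representatives of the simple objects modulo shift. They form a basis of $K_0(\cC^{\gr})\otimes_{\mathbb Z[t^{\pm1}]}\mathbb F$. Left multiplication by their sum has a matrix with positive entries, since $S'$ is a quotient of $S'\otimes S^*\otimes S$. Let $\rho$ be its positive eigenvector. Then $\rho[X]$ lies in the same one-dimensional eigenspace, and $\rho[X]=d(X)\rho$ defines $d$. Any positive homomorphism is a positive eigenvector of the transposed matrix, which gives uniqueness. The last assertion follows from uniqueness.

(b) Let $\phi$ and $\psi$ be two such functions. Their ratio is invariant under shifts, so it takes finitely many values on simple $E$-modules. Let the least value $\kappa$ be taken at $U_0$. Then $\phi-\kappa\psi$ is nonnegative and vanishes on every $U_0\otimes Y$. Each simple $E$-module $U$ is a quotient of $U_0\otimes\uHom(U_0,U)$, where the internal Hom is the graded module $\Hom_E(U_0\otimes P,U)$. Thus $\phi=\kappa\psi$.
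\end{proof}

Define $\deg X\in\mathbb Q$ to be the leading exponent of $d(X)$, with $\deg0=-\infty$. By positivity, $\deg X$ is the largest degree of a composition factor of $X$. Moreover,
\[
\deg(X\otimes Y)=\deg X+\deg Y.
\]
The \emph{width} of $X\ne0$ is $w(X)=\deg X+\deg X^*$. It is nonnegative, since $\one\subseteq X\otimes X^*$. We call $X$ \emph{pure} if all its nonzero subobjects have degree $\deg X$.

For a simple object $S$, let $\nabla(S)$ be the largest subobject of $I(S)$ containing $S$ such that $\deg(\nabla(S)/S)<\deg S$. Every nonzero subobject of $\nabla(S)$ contains $S$, so $\nabla(S)$ is pure.

\begin{lemma}\label{lem-nabla}\leavevmode
\begin{itemize}
\item[(a)] If $Y_0\subseteq Y$ and $\deg(Y/Y_0)<\deg S$, then every map $Y_0\to\nabla(S)$ extends uniquely to $Y$.
\item[(b)] Every $Y\ne0$ has a nonzero map to some $\nabla(S)$ with $\deg S=\deg Y$.
\end{itemize}
\end{lemma}

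\begin{proof}
(a) Extend the map to $Y\to I(S)$. Its image modulo $\nabla(S)$ has degree less than $\deg S$, so it is zero by the maximality of $\nabla(S)$. Uniqueness follows from purity.

(b) In a composition series of $Y$, let $Y_0$ be the largest term whose top factor $S$ has degree $\deg Y$. Apply (a) to $Y_0\to S$.
\end{proof}

\subsection{A simple algebra of degree zero}

\begin{lemma}\label{lem-E}
Let $W\neq0$. There are a simple object $S$ and an object $V=W^{\otimes n}\langle m\rangle$ of degree $0$, with $n\geq1$, that have the following property. Put $X=\nabla(S)$, and let $E$ be the largest subobject of $X\otimes X^*$ of degree at most $0$. Then $E$ is a subalgebra, it is simple in $\cC$, and it is a quotient of $E\otimes V\otimes E$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-nabla}(b), choose simple objects $S_0,S_1,\dots$ and nonzero maps
\[
W\otimes\nabla(S_j)\to\nabla(S_{j+1}),\qquad\deg S_{j+1}=\deg W+\deg S_j.
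\]
By Lemma \ref{lem-nabla}(a), such a map is nonzero on $W\otimes S_j$. So the image of $W\otimes S_j$ contains $S_{j+1}$, and all the composites $W^{\otimes n}\otimes\nabla(S_j)\to\nabla(S_{j+n})$ are nonzero. Two of the $S_j$ agree up to shift. This gives $S$, $V$ and a nonzero map $V\otimes X\to X$, that is, a nonzero map $V\to E$.

The images of $\one$ and $E\otimes E$ in the algebra $X\otimes X^*$ have degree at most $0$, so $E$ is a subalgebra. If $0\neq J\subseteq E$, then the action $J\otimes X\to X$ is nonzero. By Lemma \ref{lem-nabla}(a) it is nonzero on $J\otimes S$, so $JS\supseteq S$. Thus $JJ'\neq0$ for all nonzero graded subobjects $J,J'\subseteq E$.

The action of $\kk^\times$ defined by the grading permutes the ideals of $E$ in $\cC$ and respects their products. So the largest nilpotent ideal is graded, hence zero. By Theorem \ref{thm-cst}, $E$ is a finite product of simple algebras. The divisible group $\kk^\times$ preserves each factor. Hence the factors are graded, and there is only one. Finally, the image of $E\otimes V\otimes E\to E$ is a nonzero ideal, so it is $E$.
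\end{proof}

Put $\mu=\deg P(\one)=\deg I(\one)^*$.

\begin{lemma}\label{lem-width}
Let $U\ne0$.
\begin{itemize}
\item[(a)] If $U$ is pure, then $w(U)\le\mu$.
\item[(b)] If $U$ is a quotient of a projective object of the same degree, then $w(U)\ge\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $W$ be simple. By Lemma \ref{lem-E}, the unit is a composition factor of an object $Y\otimes W\otimes Y'$ of degree $0$. This object has a nonzero map to $I(\one)$. By adjunction, $W$ embeds in the injective object ${}^*Y\otimes I(\one)\otimes Y'^*$, and hence so does $I(W)$. Taking duals gives
\[
\deg I(W)^*\le\deg Y+\mu+\deg Y'=\mu-\deg W.
\]
A pure object $U$ embeds in a sum of objects $I(W)$ with $\deg W=\deg U$, and (a) follows.

(b) If $Q\to U$ is an epimorphism with $Q$ projective, then the projective object $U^*\otimes Q$ maps onto $\one$. So $\mu\le\deg U^*+\deg Q$.
\end{proof}

\begin{proposition}\label{prop-key}
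Suppose that $\nabla(\one)=\one$. Then every simple object $S$ satisfies
\[
\deg S^*=-\deg S\qquad\text{and}\qquad\deg P(S)=\deg S.
\]
\end{proposition}

\begin{proof}
It suffices to prove that $\mu=0$. Indeed, the first equality then follows from Lemma \ref{lem-width}(a), and the second holds because $P(S)$ is a summand of $P(\one)\otimes S$.

Apply Lemma \ref{lem-E} with $W$ projective. We obtain $X$ and $E$, and a projective object $Q=E\otimes V\otimes E$ of degree $0$ that maps onto $E$. Every left $E$-module $U$ is a quotient of the projective object $Q\otimes U$, which has the same degree. So pure $E$-modules have width $\mu$, by Lemma \ref{lem-width}. This applies to $X$. It also applies to every simple $E$-module, because such a module is a quotient of $E\otimes U_0$ for each of its nonzero subobjects $U_0$.

Let $U$ be a composition factor of the left $E$-module $(X\otimes X^*)/E$. The epimorphism $Q\otimes U\to U$ lifts to a map $Q\otimes U\to X\otimes X^*$ whose image is not contained in $E$. By the definition of $E$, we get $\deg U>0$, and so $\deg U^*<\mu$. On the other hand, $d((X\otimes X^*)^*)=d(X)d(X^*)$ has leading exponent $w(X)=\mu$. Therefore $d(E^*)$ and $d(X)d(X^*)$ have the same leading term.

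Now consider the internal Hom of left $E$-modules, defined by
\[
\Hom(Y,\uHom(U,X))=\Hom_E(U\otimes Y,X).
\]
We have $\uHom(U\otimes Y,X)={}^*Y\otimes\uHom(U,X)$ and $\uHom(E,X)=X$. By Lemma \ref{lem-pf}(b), the functions $U\mapsto d(\uHom(U,X))$ and $U\mapsto d(U^*)$ are proportional. Compare their values at $U=E$ and $U=X$. For $B=\uHom(X,X)$, this gives
\begin{equation}\label{eq-B}
d(B)=\frac{d(X)\,d(X^*)}{d(E^*)}.
\end{equation}
The right side has leading term $1$. Since $\one\subseteq B$, it follows that $\deg(B/\one)<0$.

By Lemma \ref{lem-nabla}(a) and the hypothesis, the identity of $\one$ extends to $B$. So $B=\one\oplus N$ with $\deg N<0$. The inclusion of $N$ corresponds to a map $X\otimes N\to X$, which vanishes because $X$ is pure. Hence $N=0$ and $d(B)=1$. Now \eqref{eq-B} forces $E=X\otimes X^*$, and $\mu=w(X)=\deg E=0$.
\end{proof}

\section{Triangular decompositions of nondegenerate braided categories}\label{sec-tri}

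In this section $\cB$ is nondegenerate. We prove Theorems \ref{thm-levi} and \ref{thm-cat}, and then compute the dimensions that occur in Lemma \ref{lem-const}.

\subsection{Proof of Theorem \ref{thm-levi}}\label{subsec-levi}
Fix a grading of $\cB$, and put $A=\nabla(\one)$.

\smallskip
\emph{Step 1: the algebra $A$.} By Lemma \ref{lem-nabla}(a), the map $\one\otimes\one\to\one\subseteq A$ extends uniquely to $A\otimes A\to A$. The uniqueness in that lemma shows that this multiplication is unital, associative and commutative. Since $A\subseteq I(\one)$, the socle of $A$ in $\cB$ is $\one$. So $\Hom_\cB(\one,A)=\kk$, and every nonzero ideal contains the unit. Theorems \ref{thm-cst} and \ref{thm-sy} therefore apply to $A$. Put
\[
\cD=\cB_A,\qquad\cL=\cB_A^{\mathrm{loc}}.
\]

The graded projective generator $A\otimes P$ defines a grading of $\cD$, and $\cD^{\gr}$ is the category of graded $A$-modules. Let $d_A$ be its dimension function. By Lemma \ref{lem-pf}(a), $d_A(A\otimes Y)=d(Y)$. Then Lemma \ref{lem-pf}(b) gives $d_A=d/d(A)$. Since $\deg A=0$, a graded $A$-module has the same degree in $\cD^{\gr}$ as in $\cB^{\gr}$.

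Let $A\subseteq M$ be graded $A$-modules with $\deg(M/A)<0$. By Lemma \ref{lem-nabla}(a), the identity of $A$ extends to a map $M\to A$. This map is $A$-linear, by the uniqueness in that lemma applied to $A\otimes A\subseteq A\otimes M$. So the inclusion splits. Hence $\cD$ satisfies the hypothesis of Proposition \ref{prop-key}.

\smallskip
\emph{Step 2: the associated graded functor.} For $a\in\mathbb Q$, let $\cE_a\subseteq\cD^{\gr}$ consist of the objects all of whose composition factors have degree $a$. Put $\cE=\bigoplus_a\cE_a$. By Proposition \ref{prop-key}, duality sends $\cE_a$ to $\cE_{-a}$. If $M\in\cE_a$ and $N\in\cE_b$, then a composition factor $U$ of $M\otimes N$ satisfies $\deg U\le a+b$ and $-\deg U=\deg U^*\le-a-b$. Thus $\cE_a\otimes\cE_b\subseteq\cE_{a+b}$.

Let $M_{\le a}$ be the largest subobject of $M\in\cD^{\gr}$ of degree at most $a$. Since $\deg P(S)=\deg S$ for simple $S$, the quotient $M/M_{\le a}$ has no composition factor of degree at most $a$. So $(M_{\le a})$ is the unique increasing filtration of $M$ whose layer at $a$ lies in $\cE_a$ for every $a$. The tensor product of two such filtrations is again of this kind. Passing to the associated graded object therefore defines an exact faithful tensor functor $\gr:\cD^{\gr}\to\cE$, which is the identity on $\cE$.

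We now forget the grading. Write $\cD=\Lambda'\md$ with $\Lambda'$ basic, with idempotents $e_i$, and let $S_i$ be the simple module at $e_i$ concentrated in grade $0$. Give $e_j\Lambda'_ne_i$ the \emph{weight} $n+\deg S_j-\deg S_i$. This is a $\mathbb Q$-grading of $\Lambda'$, and all weights are at most $0$ by Proposition \ref{prop-key}. Let $\Lambda''$ be the part of weight $0$. It is both a subalgebra and a quotient of $\Lambda'$. The objects of $\cD$ underlying objects of $\cE$ are exactly the modules inflated from $\Lambda''$. Hence they form a tensor subcategory $\cS=\Lambda''\md$ of $\cD$.

The functor $\gr$ is restriction to $\Lambda''$, and so it is defined on all of $\cD$. Its tensor structure commutes with shifts. It is therefore natural for homogeneous maps of every degree, and so for all maps between graded objects. It extends uniquely from the projective objects to $\cD$, by exactness. We obtain a tensor functor
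\[
\gr:\cD\to\cS,\qquad\gr|_\cS=\id.
\]

\smallskip
\emph{Step 3: $\cS=\cL$.} An object $M\in\cE_a$ is pure in $\cB^{\gr}$, because a subobject of smaller degree would generate a submodule of smaller degree. The action $A\otimes M\to M$ and its composite with the double braiding agree on $\one\otimes M$. Their difference factors through $(A/\one)\otimes M$, which has degree less than $a$. So the difference is zero, and $\cS\subseteq\cL$.

The largest local quotient of a graded module is graded, so $\cL$ has a graded projective generator. By naturality, the braiding of graded local modules preserves their filtrations and induces the braiding on the layers. Hence $\gr:\cL\to\cS$ is braided. The canonical map from the image under $\gr$ of the coend of $\cL$ to the coend of $\cS$ therefore respects the pairings. It is injective, because $\cL$ is nondegenerate. The coend of a finite tensor category has the same Frobenius-Perron dimension as the category. Thus $\FP(\cL)\le\FP(\cS)$, and $\cS=\cL$ by \cite[Proposition 6.3.3]{EGNO}. Now Theorem \ref{thm-sy} shows that $\cS$ is nondegenerate and that
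\begin{equation}\label{eq-center}
\cZ(\cD)\simeq\cB\boxtimes\cS^\rev.
\end{equation}

\smallskip
\emph{Step 4: the Hopf algebra $R$.} The functor $\gr$ is monadic. Its monad is a Hopf monad on $\cS$, and the section $\cS\subseteq\cD$ gives it an augmentation. By \cite[Theorem 5.17]{BLV}, an augmented Hopf monad has the form $R\otimes-$ for a Hopf algebra $(R,\sigma)$ in $\cZ(\cS)$. So $\cD$ is the category of $R$-modules in $\cS$, the functor $\gr$ is the forgetful functor, and $\cS$ consists of the trivial modules.

Let $c$ be the braiding of $\cS$. For $V\in\cS$, the equivalence \eqref{eq-center} provides isomorphisms $M\otimes V\to V\otimes M$ in $\cD$. They are homogeneous and natural in $M$, and they equal $c_{M,V}$ for $M\in\cS$. So $\gr$ sends them to $c_{\gr M,V}$. In other words, $c_{M,V}$ is $R$-linear for every $R$-module $M$. Taking $M=R$ and restricting to its unit gives $\sigma_V=c_{R,V}$. Thus $R$ is a Hopf algebra in the braided category $\cS$.

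The centralizer of $\cS^\rev$ in the center of the category of $R$-modules is $\YD$; see \cite{Be} and \cite[\S4]{LW}. By \eqref{eq-center} and the nondegeneracy of $\cS$, this centralizer is also $\cB$. Hence $\cB\simeq\YD$.

As an object, $R=\gr(\Lambda'\otimes_{\Lambda''}\one)$. It is graded by weights at most $0$, and its part of weight $0$ is $\one$. Its structure maps are built from the adjunction and the tensor structure of $\gr$, so they preserve weights. After multiplying the weights by a suitable negative integer, $R$ is connected graded. The indecomposable projectives of $\cD$ are the modules induced from those of $\cS$. Together with \eqref{eq-center}, this gives
\begin{equation}\label{eq-dims}
\FP(\cD)=\FP(R)\FP(\cS),\qquad\FP(\cB)=\FP(R)^2\FP(\cS).
\end{equation}

\smallskip
\emph{Step 5: semisimplicity.} Suppose that the graded Cartan matrix of $\cB$ has nonzero determinant. Then $[\one]$ is a $\mathbb Q(t)$-linear combination of classes of projectives. By (F2), the tensor functor $\cB^{\gr}\to\cD^{\gr}\to\cE$ preserves projectives, so the same holds in $\cE$. The span of the projectives is an ideal, so it is all of $K_0(\cE)\otimes_{\mathbb Z[t^{\pm1}]}\mathbb Q(t)$. Take as a basis the simple objects of degree in $[0,1)$. In this basis, the graded Cartan matrix of $\cE$ is the ordinary Cartan matrix of $\cS$. By (F3), $\cS$ is semisimple. \qed

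\subsection{Proof of Theorem \ref{thm-cat}}\leavevmode

(i) $\Rightarrow$ (ii). By Theorem \ref{thm-det}, $\det\sC(\gamma)\ne0$ for some $\gamma\in\bG^\circ$. The entries of $\sC$ are characters of representations of $\bG$, so we may replace $\gamma$ by its semisimple part. This lies in a torus. The union of the one-parameter subgroups of a torus is dense, so $\det\sC$ does not vanish identically on one of them.

(ii) $\Rightarrow$ (i). Choose $s\in\kk^\times$ with $\det\sC(\gamma_s)\ne0$, and apply Theorem \ref{thm-det}.

(ii) $\Rightarrow$ (iii). This is contained in Theorem \ref{thm-levi}.

(iii) $\Rightarrow$ (ii). The forgetful functor from $\YD$ to $R$-comodules has a left adjoint $N\mapsto R\otimes N$ \cite{Be}, and $R$-comodules are modules over the dual of $R$. So the forgetful functor to $\cS$ has a left adjoint. Its values $P_V$ at $V\in\Irr\cS$ are graded Yetter-Drinfeld modules, and their sum is a projective generator. This defines a grading of $\cB$ for which $\cB^{\gr}$ is the category of graded Yetter-Drinfeld modules.

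The graded character of $P_V$ in $K_0(\cS)[t^{\pm1}]$ is $[R][R^*][V]$. Here $[R]\in1+tK_0(\cS)[t]$ and $[R^*]\in1+t^{-1}K_0(\cS)[t^{-1}]$ are not zero divisors. So the classes of the $P_V$ are linearly independent over $\mathbb Z[t^{\pm1}]$.

On the other hand, $R$ coacts trivially on the lowest component of a graded Yetter-Drinfeld module. Up to shift, a simple one is therefore a quotient of $R\otimes V$ for some $V\in\Irr\cS$. Proper graded subobjects of $R\otimes V$ have zero lowest component, so $R\otimes V$ has a unique simple graded quotient. Hence $K_0(\cB^{\gr})$ has rank at most $|\Irr\cS|$, and the projectives span it over $\mathbb Q(t)$. \qed

\subsection{Dimensions of simple objects}

\begin{proposition}\label{prop-dim}
Let $\cB$ have a grading whose graded Cartan matrix has nonzero determinant, and let $\cS$ and $R$ be as in \S\ref{subsec-levi}. Then the simple objects of every semisimple $\cM\in\BrPic(\cB)^\circ$ can be indexed by $V\in\Irr\cS$ so that they have dimensions $\FP(R)\FP(V)$.
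\end{proposition}

\begin{proof}
By Lemma \ref{lem-const}, it suffices to treat one $\cM$. Choose $s$ with $\det\sC(\gamma_s)\neq0$, and let $\cM$ be defined by $\Phi_\cM=\id\boxtimes\gamma_s^{-1}$. It has holonomy $\gamma_s$, so it is semisimple. We realize it inside a twisted center, as in \cite{GNN}.

Let $\delta$ be the action of $s$ on the graded tensor category $\cD$, and let $\tilde\delta$ be the induced autoequivalence of $\cZ=\cZ(\cD)$. It preserves both factors in \eqref{eq-center} and acts on $\cB$ as $\gamma_s$. The group $\Aut^{br}(\cS)$ is finite \cite{ENO} and $\kk^\times$ is divisible. Hence $\tilde\delta\cong\gamma_s\boxtimes\id$.

Let $\cN$ be the category of objects $N\in\cD$ equipped with natural isomorphisms
\[
\sigma_X:N\otimes X\to\delta(X)\otimes N
\]
that are multiplicative in $X$. It is the category of bimodule functors from $\cD$ to the twist of $\cD$ by $\delta$. Both of these have $\cZ$ as their category of bimodule endofunctors. By Morita theory \cite[\S7.12]{EGNO}, $\cN$ is therefore an invertible $\cZ$-bimodule category under the tensor product.

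For $Z\in\cZ$ and $N\in\cN$, there are two isomorphisms in $\cN$: the half-braiding $Z\otimes N\to N\otimes Z$ of $Z$, and $\sigma_Z:N\otimes Z\to\tilde\delta(Z)\otimes N$. By multiplicativity, they are isomorphisms of bimodule functors when $Z$ is placed in the first, respectively the second, factor of $\cZ(\cZ)=\cZ\boxtimes\cZ^\rev$. Thus $\Phi_\cN=\id\boxtimes\tilde\delta^{-1}$. By \eqref{eq-brpic}, we obtain $\cN\simeq\cM\boxtimes\cS^\rev$ as a $\cZ$-bimodule category.

Let $F:\cN\to\cD$ be the forgetful functor, and put $\phi=\FP\circ F$. Let $J$ be the right adjoint of $F$, and $J'$ the right adjoint of its restriction to $\cM=\cM\boxtimes\one$. Then $FJ(\one)=\int_X\delta(X)\otimes X^*$. This object has the same class in $K_0(\cD)$ as $\int_XX\otimes X^*$, because $\delta$ fixes the simple objects. Hence $\phi(J\one)=\FP(\cD)$.

The $\cB$-module functor $J'$ is exact, so $\phi(J'Y)=\kappa\FP(Y)$ for a constant $\kappa$. Since $F(M\boxtimes V)=F(M)\otimes V$, adjunction gives
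\[
J(\one)=\bigoplus_{V\in\Irr\cS}J'(V^*)\boxtimes V.
\]
So $\kappa\FP(\cS)=\FP(\cD)$, and $\kappa=\FP(R)$ by \eqref{eq-dims}.

For $M\in\Irr\cM$, the object $FM$ is projective, because $J'$ is exact. It contains the projective cover $P_\cD(V)$ with multiplicity $[J'V:M]$. Therefore
\[
\sum_M\phi(M)^2=\sum_V\FP(P_\cD(V))\,\phi(J'V)=\kappa\FP(\cD)=\FP(\cB).
\]
So $\phi$ is the normalized dimension on $\cM$. By \eqref{eq-dims}, we also have $\sum_V\phi(J'V)^2=\FP(\cB)$. Every $M$ occurs in some $J'V$, since $FM\ne0$. The two sums can then be equal only if the objects $J'V$ are simple and pairwise nonisomorphic. This proves the proposition.
\end{proof}

\section{Module-finite Hopf algebras with factorizable identity fiber}\label{sec-hopf}

In this section we apply the preceding results to Hopf algebras. We first put Angiono's theorem in the form that we need.

\subsection{Hopf algebras in pointed braided categories}
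Write $\kk_\alpha$, $\alpha\in\Gamma$, for the simple objects of $\cC(\Gamma,q)$, and $b$ for the bilinear form associated with $q$. To an object $V=\bigoplus_{i=1}^\theta\kk_{\alpha_i}$ we attach a matrix of roots of unity $(q_{ij})$ such that
\[
q_{ii}=q(\alpha_i),\qquad q_{ij}q_{ji}=b(\alpha_i,\alpha_j)\quad(i\ne j).
\]
Pointed braided categories are classified by their quadratic forms \cite[\S8.4]{EGNO}. So the pullback of $\cC(\Gamma,q)$ along the map $\mathbb Z^\theta\to\Gamma$ defined by the $\alpha_i$ is the category of $\mathbb Z^\theta$-graded vector spaces with braiding $(q_{ij})$. This identifies $\mathbb Z^\theta$-graded Hopf quotients of $T(V)$ with ordinary braided Hopf algebras of diagonal type. In particular, the Nichols algebra $\mathfrak B(V)$ is identified with the Nichols algebra of the matrix $(q_{ij})$.

\begin{lemma}\label{lem-nichols}
Every connected graded Hopf algebra $R$ in $\cC(\Gamma,q)$ is isomorphic to the Nichols algebra of its primitive part.
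\end{lemma}

\begin{proof}
We first show that a finite-dimensional pre-Nichols algebra $T(V)/J$ equals $\mathfrak B(V)$. The $\mathbb N$-graded Hopf ideals with the same Hilbert series as $J$ form a projective variety, on which $(\kk^\times)^\theta$ acts. By Borel's fixed point theorem, one of them is $\mathbb Z^\theta$-graded. The corresponding quotient is a finite-dimensional pre-Nichols algebra of diagonal type, so it is the Nichols algebra by \cite{An}. Hence the epimorphism $T(V)/J\to\mathfrak B(V)$ is an isomorphism, by comparing dimensions.

Apply this to the associated graded algebra of $R^*$ for the powers of its augmentation ideal, and dualize. The associated graded algebra of $R$ for the coradical filtration is then generated in degree one. So $R$ is generated by its primitive part $V$. In the same way, $R^*$ is generated by its primitive part $W^*$, where $W=R^+/(R^+)^2$. Thus the natural map $V\to W$ and its transpose are both surjective, and $V\cong W$.

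Dualizing $T(W^*)\to R^*$ embeds $R$ in the shuffle algebra of $W$. So $R$ is the image of the Hopf algebra map from $T(V)$ to this shuffle algebra that extends $V\cong W$. That image is $\mathfrak B(V)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-hopf}}
Put $\cB=\oH\md$ and $G=\operatorname{maxSpec}C$. Then $G$ is a linear algebraic group, and $H$ is a projective $C$-module of constant rank. Each fiber $H_g$, $g\in G$, is an $\oH$-bi-Galois object; see \cite[\S5.3]{HQWZ}. The coproduct induces maps $H_{gh}\to H_g\,\square\,H_h$ of bi-Galois objects, and all such maps are isomorphisms. Passing from bi-Galois objects to their module categories respects products \cite{FMM}. So $g\mapsto H_g\md$ maps $G^\circ$ onto a subgroup of $\BrPic(\cB)$ with no proper subgroup of finite index. Hence
\[
H_g\md\in\BrPic(\cB)^\circ\qquad\text{for all }g\in G^\circ.
\]

(a) If $H$ has finite global dimension, then it is a finite product of prime algebras; see \cite[Theorem 3.9(i)]{Br}. Suppose that $H$ is semiprime. Then $H\otimes_C\kk(G^\circ)$ is a semiprime finite-dimensional algebra over a field of characteristic zero. Its trace form is nondegenerate, so $H_g$ is semisimple for $g$ in a dense open subset of $G^\circ$.

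By Theorem \ref{thm-cat}, $\cB$ has a grading whose graded Cartan matrix has nonzero determinant. Let $\cD$, $\cS$ and $R$ be as in \S\ref{subsec-levi}. If $H_g$ is semisimple, then $\dim_\kk$ is the normalized dimension on $H_g\md$, because $\dim H_g=\dim\oH=\FP(\cB)$. Proposition \ref{prop-dim} now gives the dimensions of the simple modules.

(b) Let $H$ be prime, of PI degree $n$. Then $C$ is a domain, and $H\otimes_C\kk(G)$ is a simple algebra of degree $n$ over its center. Over a finite extension of $\kk(G)$ it becomes a product of $n\times n$ matrix algebras. So $H_g$ is such a product for general $g$. By (a), $\FP(R)\FP(V)=n$ for every $V\in\Irr\cS$. Taking $V=\one$ gives $\FP(R)=n$. Hence every simple object of $\cS$ has dimension $1$, and $\cS=\cC(\Gamma,q)$. The remaining claims follow from Lemma \ref{lem-nichols} and \eqref{eq-dims}.

(c) Write $R=\mathfrak B(\bigoplus_i\kk_{\alpha_i})$ and fix $i$. Since $R$ is finite-dimensional, $q_{ii}$ has order $N\ge2$. The Hopf subalgebra generated by $\kk_{\alpha_i}$ is
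\[
R_{(i)}=\bigoplus_{j=0}^{N-1}\kk_{j\alpha_i}.
\]
Let $\cD_i$ be the category of $R_{(i)}$-modules in $\cS$. Its indecomposable projectives $R_{(i)}\otimes\kk_\beta$ are uniserial, and the second syzygy of $\kk_\beta$ is $\kk_{\beta+N\alpha_i}$. So $\Ext^*_{\cD_i}(\one,\one)$ is infinite-dimensional, and $\Ext^2_{\cD_i}(\one,\one)\ne0$ if and only if $N\alpha_i=0$.

The composite $\Psi:\cB\to\cD\to\cD_i$ is a surjective tensor functor, so it preserves projective resolutions by (F2). With $Y=\Psi^R(\one)$, we obtain
\[
\Ext^*_{\cD_i}(\one,\one)\cong\Ext^*_{\oH}(\kk,Y)
\]
as modules over $\Ext^*_{\oH}(\kk,\kk)$.

The algebra $H$ has finite global dimension and is finite and flat over the smooth central subalgebra $C$. In this situation, $\Ext^*_{\oH}(\kk,Y)$ is finitely generated over the subalgebra generated by $\Ext^2_{\oH}(\kk,\kk)$, for every finite-dimensional $Y$ \cite[\S4]{NP}. So $\Ext^2_{\oH}(\kk,\kk)$ acts nontrivially on $\Ext^*_{\cD_i}(\one,\one)$. It acts through $\Ext^2_{\cD_i}(\one,\one)$, and hence $N\alpha_i=0$.

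It follows that $(q_{ij}q_{ji})^N=b(N\alpha_i,\alpha_j)=1$ for all $j\ne i$. Thus $q_{ij}q_{ji}$ is a power of $q_{ii}$. This holds for every $i$, so $(q_{ij})$ is of Cartan type. A finite-dimensional Nichols algebra of Cartan type has a Cartan matrix of finite type \cite{He1}. \qed

\begin{example}
Let $H=\mathcal U_\epsilon(\mathfrak g)$, where the order $\ell$ of $\epsilon$ is such that $\mathfrak u_\epsilon(\mathfrak g)$ is factorizable, as in \cite[\S3.1]{HQWZ}. The usual triangular decomposition has $R=\mathfrak u^+_\epsilon(\mathfrak g)$ and $\Gamma=Q/\ell Q$, with $Q$ the root lattice. The formula in Theorem \ref{thm-hopf}(b) then agrees with the PI degree $\ell^{|\Phi^+|}$ found by De Concini-Kac \cite{DK}.

Primeness cannot be omitted from (b). If $H$ is the Drinfeld double of the symmetric group $S_3$ and $C=\kk$, then $H$ is factorizable and has global dimension $0$. Here $R=\one$, and $\cS=H\md$ is not pointed.
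\end{example}

\begin{thebibliography}{HQWZ}

\bibitem[AAY]{AAY} N. Andruskiewitsch, I. Angiono and M. Yakimov, \emph{Poisson orders on large quantum groups}, Adv. Math. 428 (2023).

\bibitem[AS1]{AS1} N. Andruskiewitsch and H.-J. Schneider, \emph{A characterization of quantum groups}, J. Reine Angew. Math. 577 (2004).

\bibitem[AS2]{AS2} N. Andruskiewitsch and H.-J. Schneider, \emph{On the classification of finite-dimensional pointed Hopf algebras}, Ann. of Math. 171 (2010).

\bibitem[An]{An} I. Angiono, \emph{On Nichols algebras of diagonal type}, J. Reine Angew. Math. 683 (2013).

\bibitem[BT]{BT} G. Bellamy and U. Thiel, \emph{Highest weight theory for finite-dimensional graded algebras with triangular decomposition}, Adv. Math. 330 (2018).

\bibitem[Be]{Be} Yu. Bespalov, \emph{Crossed modules and quantum groups in braided categories}, Appl. Categ. Structures 5 (1997).

\bibitem[Br]{Br} K. A. Brown, \emph{Report on AS-Gorenstein Hopf algebras}, arXiv:2605.00774.

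\bibitem[BLV]{BLV} A. Brugui\`eres, S. Lack and A. Virelizier, \emph{Hopf monads on monoidal categories}, Adv. Math. 227 (2011).

\bibitem[CST]{CST} K. Coulembier, M. Stroi\'nski and D. Tubbenhauer, \emph{Simple algebras and exact module categories}, arXiv:2501.06629.

\bibitem[CLR]{CLR} T. Creutzig, S. Lentner and M. Rupert, \emph{An algebraic theory for logarithmic Kazhdan-Lusztig correspondences}, arXiv:2306.11492.

\bibitem[DEN]{DEN} A. Davydov, P. Etingof and D. Nikshych, \emph{Autoequivalences of tensor categories attached to quantum groups at roots of $1$}, Progr. Math. 326, Birkh\"auser, 2018.

\bibitem[DN]{DN} A. Davydov and D. Nikshych, \emph{The Picard crossed module of a braided tensor category}, Algebra Number Theory 7 (2013).

\bibitem[DK]{DK} C. De Concini and V. G. Kac, \emph{Representations of quantum groups at roots of $1$}, Progr. Math. 92, Birkh\"auser, 1990.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

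\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{Fusion categories and homotopy theory}, Quantum Topol. 1 (2010).

\bibitem[FMM]{FMM} B. Femi\'c, A. Mej\'ia Casta\~no and M. Mombelli, \emph{Invertible bimodule categories over the representation category of a Hopf algebra}, J. Pure Appl. Algebra 218 (2014).

\bibitem[FSS]{FSS} J. Fuchs, G. Schaumann and C. Schweigert, \emph{Eilenberg-Watts calculus for finite categories and a bimodule Radford $S^4$ theorem}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem[GNN]{GNN} S. Gelaki, D. Naidu and D. Nikshych, \emph{Centers of graded fusion categories}, Algebra Number Theory 3 (2009).

\bibitem[He1]{He1} I. Heckenberger, \emph{The Weyl groupoid of a Nichols algebra of diagonal type}, Invent. Math. 164 (2006).

\bibitem[He2]{He2} I. Heckenberger, \emph{Classification of arithmetic root systems}, Adv. Math. 220 (2009).

\bibitem[HQWZ]{HQWZ} Y. Huang, T. Qi, Q. Wu and R. Zhu, \emph{Homological properties of quantum groups governed by small quantum groups}, arXiv preprint, September 2026.

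\bibitem[LW]{LW} R. Laugwitz and C. Walton, \emph{Constructing non-semisimple modular categories with relative monoidal centers}, Int. Math. Res. Not. (2022).

\bibitem[LZZ]{LZZ} Y. Liu, G. Zhou and A. Zimmermann, \emph{Higman ideal, stable Hochschild homology and Auslander-Reiten conjecture}, Math. Z. 270 (2012).

\bibitem[NP]{NP} C. Negron and J. Pevtsova, \emph{Support for integrable Hopf algebras via noncommutative hypersurfaces}, Int. Math. Res. Not. (2023).

\bibitem[Sh1]{Sh1} K. Shimizu, \emph{Non-degeneracy conditions for braided finite tensor categories}, Adv. Math. 355 (2019).

\bibitem[Sh2]{Sh2} K. Shimizu, \emph{Further results on the structure of (co)ends in finite abelian categories}, Appl. Categ. Structures 28 (2020).

\bibitem[SY]{SY} K. Shimizu and H. Yadav, \emph{Commutative exact algebras and modular tensor categories}, arXiv:2408.06314.

\end{thebibliography}
\end{document}
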